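\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tp}{\mathrm{TP}}
\newcommand{\tc}{\mathrm{TC}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{On the matching criterion for isometric copies of $\ell_1$ in
transportation cost spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note is concerned with isometric copies of $\ell_1$ in
transportation cost (Lipschitz-free, Arens-Eells) spaces. Ostrovska
and Ostrovskii (2020) characterized, in terms of minimum weight
perfect matchings, the metric spaces for which such a copy exists. We
give a short self-contained proof of their theorem. Its hardest part,
the treatment of infinitely supported vectors on a uniformly discrete
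space, is reduced to one perturbation of a norming Lipschitz
function. The proof uses no optimal transportation plans and no
representations of vectors by series or measures.
\end{abstract}

\section{Introduction}

\subsection{Definitions}

For a metric space $(M,d)$, let $\tp(M)$ be the space of finitely
supported functions $f:M\to\mathbb{R}$ whose values add up to zero.
Write $\1_x$ for the indicator function of $\{x\}$. A {\it
transportation plan} for $f\in\tp(M)$ is a finite decomposition
$f=\sum_i a_i(\1_{x_i}-\1_{y_i})$ with $a_i\ge0$, and $\|f\|_{\tc}$
is the infimum of the {\it costs} $\sum_i a_id(x_i,y_i)$ of these
plans. The {\it transportation cost space} $\tc(M)$ is obtained by
completing $\tp(M)$ in this norm.

We shall work with the usual description of the dual space. If
$g:M\to\mathbb{R}$ is $L$-Lipschitz, then $\langle g,f\rangle=\sum_v
g(v)f(v)$ is bounded in absolute value by $L$ times the cost of any
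plan for $f$. Hence the pairing extends to $\tc(M)$, and
\begin{equation}\label{E:Dual}
|\langle g,f\rangle|\le L\|f\|_{\tc}.
\end{equation}
Constant functions give the zero functional. Conversely, each
functional $\Lambda$ of norm at most $1$ is given by a $1$-Lipschitz
function, namely $g(v)=\Lambda(\1_v-\1_O)$ for a fixed $O\in M$. A
{\it potential} of $f\in\tc(M)$ is a $1$-Lipschitz function $g$ with
$\langle g,f\rangle=\|f\|_{\tc}$. The potentials of $f$ form a convex
set, which is nonempty by the Hahn-Banach theorem. More on these
spaces can be found in \cite[Chapter 3]{Wea18}.

A family of points is {\it $\delta$-separated} if any two of its
members are at least $\delta$ apart. The space $M$ is {\it uniformly
discrete} if it is $\delta$-separated for some $\delta>0$.

\subsection{Motivation and statement of results}

C\'uth and Johanis \cite[Theorem 5]{CJ17} showed that $\tc(M)$
contains $\ell_1$ isometrically whenever the completion of $M$ has an
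accumulation point. For some infinite metric spaces there is no such
copy \cite{OO19}. Ostrovska and Ostrovskii \cite[Theorem 2.1]{OO20}
then found a necessary and sufficient condition, which is Theorem
\ref{T:Main} below.

The difficulty of that theorem lies in the necessity of the condition
for uniformly discrete $M$. One has to extract pairs of points from
an $\ell_1$-basis whose elements may have infinite, unbounded
supports. We know of two ways of doing this in the literature.

(1) The proof in \cite{OO20} treats finitely supported bases first.
For a general basis, it embeds $\tc(M)$ into $\ell_1(M)$,
approximates each vector by finitely supported ones, and estimates
how much their optimal plans move between two finite sets. Along a
subsequence, one pair carries an amount bounded away from zero. The
first argument is then repeated with uniform estimates.

(2) One can instead invoke a later theorem of Aliaga, Perneck\'a and
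Smith \cite[Corollary 3.7]{APS24}: on a uniformly discrete space,
every element of $\tc(M)$ has an optimal plan with countably many
terms. This transfers the difficulty to that theorem, which is
obtained from optimal transport of Radon measures and de Leeuw
representations by measures on a Stone-\v{C}ech compactification.
\medskip

The purpose of this note is to prove Theorem \ref{T:Main} with
neither of these tools. All that is needed from a vector is one pair
of points on which all of its potentials have slope $1$. The
existence of such a pair (Lemma \ref{L:Pair}) follows from the
theorem in (2). Our contribution is a direct proof of it, which
consists of averaging finitely many potentials and taking a maximum.
With this lemma, all bases are handled at once, and no plan has to be
constructed or improved.

We retain two features of \cite{OO20}: the separate treatment of
spaces which are not uniformly discrete, and the alternative between
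disjoint pairs and pairs with a common point. The finite ingredient,
Lemma \ref{L:Finite}, is known \cite{KMO20,ARZ20}. We prove these
steps as well, so the only outside result used, apart from elementary
facts on metric spaces, is the Hahn-Banach theorem.

\section{Isometric copies of $\ell_1$ in $\tc(M)$ and perfect
matchings}

A {\it perfect matching} of a finite set $V\subset M$ is a partition
of $V$ into two-element sets $uv$, called {\it edges}. Its {\it
weight} is the sum of $d(u,v)$ over its edges.

\begin{theorem}[Ostrovska and Ostrovskii \cite{OO20}]\label{T:Main}
Let $M$ be a metric space. For $\tc(M)$ to have a subspace isometric
to $\ell_1$, it is necessary and sufficient that there be distinct
points $x_1,y_1,x_2,y_2,\dots$ in $M$ such that, for every $n$, the
matching $\{x_iy_i\}_{i=1}^n$ has the least weight among the perfect
matchings of $V_n=\{x_1,y_1,\dots,x_n,y_n\}$.
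\end{theorem}

\begin{proof}
Call pairs $(x_i,y_i)$, $1\le i\le n$, with $x_i\ne y_i$, {\it
independent} if for all signs $\theta_i=\pm1$ there is a
$1$-Lipschitz function $g$ on $M$ with
\begin{equation}\label{E:Indep}
g(x_i)-g(y_i)=\theta_i\,d(x_i,y_i),\qquad 1\le i\le n.
\end{equation}
Independent pairs need not be disjoint, and the order within a pair
is immaterial. An infinite sequence of pairs is called independent if
all of its finite parts are. By the next lemma, the condition of the
theorem says that $M$ contains an infinite independent sequence of
disjoint pairs.

\begin{lemma}\label{L:Finite}
Let $x_1,y_1,\dots,x_n,y_n$ be distinct. The pairs $(x_i,y_i)$ are
independent if and only if $\{x_iy_i\}_{i=1}^n$ is a minimum weight
perfect matching of $V_n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:Finite}]
Let the pairs be independent, and let $P$ be any perfect matching of
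$V_n$. The union of the two matchings consists of disjoint edges and
even cycles. So there is $s:V_n\to\{-1,1\}$ taking opposite values at
the ends of each edge of either matching. For $g$ satisfying
\eqref{E:Indep} with $\theta_i=s(x_i)$,
\[
\sum_{i=1}^n d(x_i,y_i)=\sum_{v\in V_n}s(v)g(v)
\le\sum_{uv\in P}|g(u)-g(v)|\le\sum_{uv\in P}d(u,v).
\]

Conversely, let the matching have minimum weight. Since $x_i$ and
$y_i$ can be interchanged, we may take all $\theta_i=1$. In the
complete directed graph on $M$, give the arc $(u,v)$ length
$\lambda(u,v)=d(u,v)$, except that $\lambda(x_i,y_i)=-d(x_i,y_i)$.
Suppose that the negative arcs of a simple directed cycle have
indices $i_1,\dots,i_k$, in this order, and put $i_{k+1}=i_1$. By the
triangle inequality, the length of the cycle is at least
\[
\sum_{l=1}^k d(y_{i_l},x_{i_{l+1}})-\sum_{l=1}^k d(x_{i_l},y_{i_l}).
\]
This is nonnegative, because replacing the edges $x_{i_l}y_{i_l}$ by
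$y_{i_l}x_{i_{l+1}}$ produces a perfect matching of $V_n$. Deleting
cycles, we see that every walk has length at least
$-\sum_{i=1}^n d(x_i,y_i)$. Thus the infimum $g(v)$ of the lengths of
walks ending at $v$ is finite, and $g(v)\le g(u)+\lambda(u,v)$ for
$u\ne v$. It follows that $g$ is $1$-Lipschitz and $g(x_i)-g(y_i)\ge
d(x_i,y_i)$, which gives \eqref{E:Indep}.
\end{proof}

{\bf Sufficiency.} The vectors $m_i=(\1_{x_i}-\1_{y_i})/d(x_i,y_i)$
have norm at most $1$. Given real $a_1,\dots,a_n$, choose signs with
$\theta_ia_i=|a_i|$. Lemma \ref{L:Finite} provides $g$ as in
\eqref{E:Indep}, and
\[
\sum_{i=1}^n|a_i|=\Big\langle g,\sum_{i=1}^n a_im_i\Big\rangle
\le\Big\|\sum_{i=1}^n a_im_i\Big\|_{\tc}\le\sum_{i=1}^n|a_i|.
\]
Hence the closed span of $\{m_i\}_{i=1}^\infty$ is isometric to
$\ell_1$.
\medskip

{\bf Necessity.} There are two cases:
\begin{enumerate}[(A)]
\item $M$ is uniformly discrete. Here the pairs will be extracted
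from a given copy of $\ell_1$.
\item $M$ is not uniformly discrete. Here the pairs always exist.
\end{enumerate}

Case (A). The main step is the following.

\begin{lemma}\label{L:Pair}
Let $M$ be uniformly discrete, and let $f\in\tc(M)$ have norm $1$.
Then there are $x\ne y$ in $M$ such that $g(x)-g(y)=d(x,y)$ for every
potential $g$ of $f$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:Pair}]
Let $M$ be $\delta$-separated, so that every function $M\to[-1,1]$ is
$(2/\delta)$-Lipschitz. There is $\varphi:M\to[0,1]$ with
$c:=\langle\varphi,f\rangle>0$. Indeed, the truncations $g_k$ of a
potential to $[-k,k]$ are $1$-Lipschitz and converge to it pointwise.
By \eqref{E:Dual} and the density of $\tp(M)$, we have $\langle
g_k,f\rangle\to1$, so we can take $\varphi=(g_k+k)/(2k)$ with $k$
large.

Pick $f'\in\tp(M)$ with $\|f-f'\|_{\tc}<c\delta/2$, and a finite set
$F\subset M$, $|F|\ge2$, containing its support. If $h:M\to[0,1]$
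agrees with $\varphi$ on $F$, then
\begin{equation}\label{E:Pos}
\langle h,f\rangle=c+\langle h-\varphi,f-f'\rangle
\ge c-\frac2\delta\,\|f-f'\|_{\tc}>0.
\end{equation}

Suppose that the lemma fails. Then for each ordered pair of distinct
points $x,y\in F$ some potential satisfies $g(x)-g(y)<d(x,y)$. The
average of these finitely many potentials is a potential $g$
satisfying all of these strict inequalities. Hence $g+t\varphi$ is
$1$-Lipschitz on $F$ for some $t>0$. Set
\[
G(v)=\max\Big\{g(v),\ \max_{x\in F}\big(g(x)+t\varphi(x)-d(x,v)\big)\Big\},
\qquad v\in M.
\]
As a maximum of $1$-Lipschitz functions, $G$ is $1$-Lipschitz. By the
choice of $t$ and since $\varphi\ge0$, it equals $g+t\varphi$ on $F$.
Also $g\le G\le g+t$ on $M$, since $g(x)-d(x,v)\le g(v)$ and
$\varphi\le1$. Thus \eqref{E:Pos} applies to $h=(G-g)/t$ and gives
$\langle G,f\rangle>\langle g,f\rangle=1$, contrary to
\eqref{E:Dual}.
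\end{proof}

Let $\{f_i\}_{i=1}^\infty$ be the unit vector basis of an isometric
copy of $\ell_1$ in $\tc(M)$, and let $(x_i,y_i)$ be a pair given by
Lemma \ref{L:Pair} for $f_i$. For any signs $\theta_i$, the
Hahn-Banach theorem yields a $1$-Lipschitz $g$ with $\langle
g,f_i\rangle=\theta_i$ for all $i$. Then $\theta_ig$ is a potential
of $f_i$, so \eqref{E:Indep} holds. The pairs are therefore
independent. In particular, no two of them coincide as sets, since
otherwise one sign would determine another.

If each point lies in only finitely many pairs, we select infinitely
many disjoint pairs one after another. Otherwise, after passing to a
subsequence and reordering within pairs, all $x_i$ equal one point
$x$, and the $y_i$ are distinct. Given signs $\theta_1,\dots,\theta_n$,
independence provides a $1$-Lipschitz $g$ such that, for $i\le n$,
\[
g(y_{2i-1})-g(x)=\theta_i\,d(y_{2i-1},x),\qquad
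g(x)-g(y_{2i})=\theta_i\,d(x,y_{2i}).
\]
Adding, we get $\theta_i\big(g(y_{2i-1})-g(y_{2i})\big)\ge
d(y_{2i-1},y_{2i})$, and equality holds because $g$ is $1$-Lipschitz.
So the disjoint pairs $(y_{2i-1},y_{2i})$ are independent. In either
situation, Lemma \ref{L:Finite} finishes Case (A).
\medskip

Case (B). It is enough to find distinct points
$x_1,y_1,x_2,y_2,\dots$ and a real function $w$ on them such that
\begin{equation}\label{E:w}
d(u,v)\ge w(u)+w(v)\quad(u\ne v),\qquad d(x_i,y_i)=w(x_i)+w(y_i).
\end{equation}
Indeed, every perfect matching of $V_n$ then has weight at least
$\sum_{v\in V_n}w(v)$, which is the weight of $\{x_iy_i\}_{i=1}^n$.

Take points $a_j\ne b_j$ with $d(a_j,b_j)\to0$. Passing to a
subsequence, we may assume that $\{a_j\}$ is Cauchy (if its range is
totally bounded) or $\delta$-separated for some $\delta>0$ (if it is
not).

If $\{a_j\}$ is $\delta$-separated, keep the pairs with
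$d(a_j,b_j)<\delta/3$. Points of different pairs are then more than
$\delta/3$ apart, so these pairs satisfy \eqref{E:w} with
$w(a_j)=w(b_j)=d(a_j,b_j)/2$.

If $\{a_j\}$ is Cauchy, put
\[
r(v)=\lim_{j\to\infty}d(v,a_j),\qquad p(u,v)=r(u)+r(v)-d(u,v).
\]
The triangle inequality gives $0\le p(u,v)\le2r(v)$. The set $S_1$ of
all $a_j$ and $b_j$ is infinite, and $r(a_j),r(b_j)\to0$. Given an
infinite set $S_i\subset S_1$, choose distinct $x_i,y_i\in S_i$, with
$p_i:=p(x_i,y_i)$ positive if this is possible, and let
\[
S_{i+1}=\big\{v\in S_i\setminus\{x_i,y_i\}:\
p(x_i,v)\le p_i/2,\ \ p(y_i,v)\le p_i/2\big\}.
\]
This set is again infinite. If $p_i>0$, then $2r(v)\le p_i/2$ for all
but finitely many $v\in S_i$; if $p_i=0$, then $p$ vanishes on all
pairs of distinct points of $S_i$. Define $w=r-p_i/2$ on
$\{x_i,y_i\}$. The equality in \eqref{E:w} is the definition of
$p_i$. For $u$ in the $i$th pair and $v$ in a later one,
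\[
d(u,v)=r(u)+r(v)-p(u,v)\ge w(u)+r(v)\ge w(u)+w(v).
\]
This proves \eqref{E:w}, and with it the theorem.
\end{proof}

\begin{remark}
The borrowed ideas are as follows. Sufficiency is due to Khan, Mim
and Ostrovskii \cite{KMO20}. Lemma \ref{L:Finite} is, in the language
of matchings, the description of $\ell_1$-bases of the form $\{m_i\}$
by cyclical monotonicity in \cite[Section 2]{ARZ20}. The infimum over
walks is the classical construction of Rockafellar \cite{Roc66}. In
Lemma \ref{L:Pair}, the inner maximum is McShane's extension formula
\cite{McS34}, and averaging optimal dual solutions to make
constraints strict is a familiar device of linear programming. The
choice of pairs in Case (B) follows \cite{OO20}, where the Cauchy
case is in turn close to \cite{CJ17}. Its verification through
\eqref{E:w} is weak duality for the perfect matching problem.
\end{remark}

\begin{remark}
Lemma \ref{L:Pair} does not hold for all metric spaces, which is why
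Case (B) is treated separately. The following example is taken from
\cite[Section 3]{ARZ20}. Identify $\tc([0,1])$ with $L_1[0,1]$, so
that $\langle g,f\rangle=\int_0^1g'f$. Let $f$ have values $\pm1$,
each taken on a set of positive measure in every interval. A
potential $g$ of $f$ satisfies $g'=f$ almost everywhere, and hence
$|g(x)-g(y)|<|x-y|$ for all $x\ne y$.
\end{remark}

\begin{small}
\begin{thebibliography}{99}

\bibitem{APS24} R.\,J.~Aliaga, E.~Perneck\'a, R.\,J.~Smith, Convex
integrals of molecules in Lipschitz-free spaces, {\it J. Funct.
Anal.}, {\bf 287} (2024), Paper No. 110560; {\tt arXiv:2302.13951}.

\bibitem{ARZ20} R.\,J.~Aliaga, A.~Rueda Zoca, Points of
differentiability of the norm in Lipschitz-free spaces, {\it J. Math.
Anal. Appl.}, {\bf 489} (2020), Paper No. 124171;
{\tt arXiv:2003.01439}.

\bibitem{CJ17} M.~C\'uth, M.~Johanis, Isometric embedding of $\ell_1$
into Lipschitz-free spaces and $\ell_\infty$ into their duals, {\it
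Proc. Amer. Math. Soc.}, {\bf 145} (2017), no. 8, 3409--3421.

\bibitem{KMO20} S.\,S.~Khan, M.~Mim, M.\,I.~Ostrovskii, Isometric
copies of $\ell_\infty^n$ and $\ell_1^n$ in transportation cost
spaces on finite metric spaces, in: {\it The Mathematical Legacy of
Victor Lomonosov. Operator Theory}, pp.~189--203, De Gruyter, 2020.

\bibitem{McS34} E.\,J.~McShane, Extension of range of functions, {\it
Bull. Amer. Math. Soc.}, {\bf 40} (1934), 837--842.

\bibitem{OO19} S.~Ostrovska, M.\,I.~Ostrovskii, Generalized
transportation cost spaces, {\it Mediterr. J. Math.}, {\bf 16}
(2019), no. 6, Paper No. 157.

\bibitem{OO20} S.~Ostrovska, M.\,I.~Ostrovskii, On relations between
transportation cost spaces and $\ell_1$, {\it J. Math. Anal. Appl.},
{\bf 491} (2020), Paper No. 124338; {\tt arXiv:1910.03625}.

\bibitem{Roc66} R.\,T.~Rockafellar, Characterization of the
subdifferentials of convex functions, {\it Pacific J. Math.}, {\bf
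17} (1966), 497--510.

\bibitem{Wea18} N.~Weaver, {\it Lipschitz algebras}, Second edition,
World Scientific, Hackensack, NJ, 2018.

\end{thebibliography}
\end{small}

\end{document}
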